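\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Xb}{\mathbb{X}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\Tb}{\mathbb{T}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Unif}{Unif}

\begin{document}

\title[A short proof of RSW for the Kostlan ensemble]{A short proof of the Russo--Seymour--Welsh estimates for the Kostlan ensemble}
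\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beliaev, Muirhead and Wigman proved that the nodal domains and nodal lines of a Kostlan polynomial cross quads of controlled shape with probability bounded below, uniformly in the degree and on all relevant scales. We give a short, self-contained proof of this theorem, and of their general theorem on Gaussian fields on the sphere and the torus under weaker hypotheses.

The percolation argument is based on connections between two small balls. If such a connection is likely at one distance, then either crossings of an annulus are blocked with probability bounded below, or such a connection is likely at a larger distance. This step uses no crossings of squares, no reflections and no decay of correlations.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The Kostlan ensemble}

Let $(a_J)$ be independent standard Gaussian variables indexed by the multi-indices $J=(j_0,j_1,j_2)$ with $|J|=n$. The Kostlan polynomial \cite{Kos} of degree $n$ is
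\[
f_n(x)=\sum_{|J|=n}\binom{n}{J}^{1/2}a_Jx^J ,\qquad x\in\Sb^2 .
\]
Its nodal set $\{f_n=0\}$ is the standard model of a random real algebraic plane curve. In terms of the spherical distance $d$, the covariance of $f_n$ is
\begin{equation}\label{e:kos}
\kappa_n(x,y)=\cos^n d(x,y).
\end{equation}
Thus $f_n$ is rotation invariant and decorrelates beyond distance $n^{-1/2}$. For odd $n$ some of its correlations are negative.

\subsection{RSW estimates in the plane}

Russo \cite{Ru} and Seymour and Welsh \cite{SW} showed that critical Bernoulli percolation crosses a rectangle of fixed shape with probability bounded below, whatever its size. Tassion \cite{Tas} extended these `RSW estimates' to symmetric, positively associated models that are nearly independent at long range. K\"ohler-Schindler and Tassion \cite{KT} later removed the last assumption. Their proof, written for the square lattice, passes from rectangle crossings to three auxiliary events (arms, bridges and quasi-crossings) and compares these across scales.

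\subsection{RSW estimates for Gaussian fields}

Beffara and Gayet \cite{BG} applied Tassion's method to the Bargmann--Fock field, which is the local limit of $f_n$. The Kostlan ensemble itself, up to macroscopic scales, was treated by Beliaev, Muirhead and Wigman \cite{BMW}. They rebuilt Tassion's constructions with spherical squares, and controlled dependence by a discretisation based on the Kac--Rice formula. Better tools for controlling dependence have since been found \cite{RV,MV,BMR,Mui}. The shortest route to their theorem that we can assemble from the literature is to transplant \cite{KT} to the sphere and combine it with Muirhead's decoupling inequality \cite{Mui}. We keep the second ingredient, and replace the first by the direct argument of section~\ref{s:rsw}.

\subsection{Statement of the principal result}

A \emph{quad} $Q=(D;\gamma,\gamma')$ is a piecewise-smooth Jordan domain $D$ with two disjoint closed boundary arcs; as a set, $Q=\overline D$. The two remaining closed boundary arcs are its \emph{lateral sides}. A set $\Sc$ \emph{crosses} $Q$ if a connected subset of $\Sc\cap Q$ meets both $\gamma$ and $\gamma'$. An $a\times b$ \emph{box} is a quad bounded by four geodesic segments that meet at equal angles, with $\gamma,\gamma'$ of length $a$ and lateral sides of length $b$.

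\begin{definition}[Uniform families of quads]\label{d:unif}
For a set $X$ and numbers $c>1$ and $s>0$, a quad $Q\subseteq X$ belongs to $\Unif_{X;c}(s)$ if there are at most $c$ boxes $B_i\subseteq X$, with side-lengths in $[s,cs]$, such that
\begin{equation}\label{e:chain}
\text{every open set that crosses all the $B_i$ also crosses $Q$.}
\end{equation}
\end{definition}

In \cite[Definitions 1.2 and 1.3]{BMW} the boxes form a chain through $Q$ from $\gamma$ to $\gamma'$, each crossing the previous one transversally, and \eqref{e:chain} is recorded there as the basic property of such chains.\footnote{The two end boxes are understood to be attached to $D$ as in \cite[Figure 2]{BMW}, so that \eqref{e:chain} does hold. Otherwise a chain consisting of one box would not restrict the route taken by $D$ between $\gamma$ and $\gamma'$.} We retain only this property, which can only enlarge the class of quads.

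\begin{definition}[RSW estimates]\label{d:rsw}
Random sets $(\Sc_n)$ satisfy the \emph{RSW estimates on $X$ down to the scale $s_n$} if, given $c>1$, one can find $C>0$ with
\[
\liminf_{n\to\infty}\ \inf_{s>Cs_n}\ \inf_{Q\in\Unif_{X;c}(s)}\P(\Sc_n\text{ crosses }Q)>0 .
\]
The case $s_n\equiv0$ is referred to as the RSW estimates \emph{on all scales}.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.5]{BMW}}]\label{t:kos}
Let $(f_n)$ be the Kostlan ensemble, and suppose that no two points of the closure of $X\subset\Sb^2$ are antipodal. Then:
\begin{enumerate}
\item the sets $\{f_n=0\}$ satisfy the RSW estimates on $X$ down to the scale $n^{-1/2}$;
\item the sets $\{f_n\ne0\}$ satisfy the RSW estimates on $X$ on all scales.
\end{enumerate}
\end{theorem}

\section{Outline of the paper}

We deduce Theorem \ref{t:kos} from a theorem on general Gaussian fields. That theorem rests in turn on an estimate for random functions which need not be Gaussian.

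\subsection{RSW estimates for general sequences of Gaussian fields}

Let $\Xb$ be the unit sphere $\Sb^2$ or the torus $\Tb^2=\R^2/\mathbb Z^2$, with distance $d$, open balls $B(x,r)$ and a base point $o$. On the sphere let $G=SO(3)$. On the torus let $G$ be the group generated by the translations and the rotation by $\pi/2$. The definitions above apply to both surfaces, with toral boxes taken parallel to the axes.

\begin{theorem}[General Gaussian fields]\label{t:main}
Let $f_n$ be continuous centred Gaussian fields on $\Xb$ with unit variance and covariances $\kappa_n$. Let $X\subseteq\Xb$ and $0<s_n\to0$, and assume:
\begin{enumerate}
\item each $\kappa_n$ is invariant under $G$;
\item for all large $n$, $\kappa_n(x,y)\ge1/2$ whenever $d(x,y)\le s_n$;
\item $p_n:=\sup_{x,y\in X}\max\{-\kappa_n(x,y),0\}=o(s_n^4)$.
\end{enumerate}
Then the sets $\{f_n>0\}$, and hence the sets $\{f_n\ne0\}$, satisfy the RSW estimates on $X$ on all scales. If moreover
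\begin{equation}\label{e:decay}
\lim_{C\to\infty}\ \limsup_{n\to\infty}\ \sup_{x,y\in X,\ d(x,y)>Cs_n}\big(d(x,y)/s_n\big)^4\,|\kappa_n(x,y)|=0,
\end{equation}
then the sets $\{f_n=0\}$ satisfy the RSW estimates on $X$ down to the scale $s_n$.
\end{theorem}

This contains the general result \cite[Theorem 2.5]{BMW}. There the exponents in (3) and \eqref{e:decay} must exceed $12$ and $18$ respectively, and the kernels are also required to be $C^6$, non-degenerate, reflection symmetric and locally convergent on the scale $s_n$. Local convergence gives our condition (2) once the variance is normalised and $s_n$ is multiplied by a small constant. Neither operation affects the other hypotheses or the conclusion.

\subsection{Overview of the proof of Theorem \ref{t:main}}

We produce crossings by excluding paths in the transverse direction. There are three steps.
\begin{enumerate}
\item With probability bounded below, no path in $\{f<0\}$ of diameter at least $s$ visits a given ball of radius $s/6000$. This is Theorem \ref{t:rsw} below.
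\item By positive association, the same holds simultaneously for boundedly many such balls. Planar duality then gives a positive crossing of the quad.
\item Excluding long negative paths from one region, and long positive paths from a second region away from the first, gives a nodal crossing. Only this step uses \eqref{e:decay}.
\end{enumerate}

Several ideas are borrowed. Arguing through `good' scales goes back to \cite{Tas}. From \cite{KT} we take the plan of showing that connections above the last good scale reach down to that scale, where they can be closed up. Our contribution is to carry out this plan with ball-to-ball connections, through Lemma \ref{l:key}; we have not seen that argument elsewhere. Removing negative correlations by adding a random constant is from \cite{BMW}, and obtaining a nodal line from separated crossings of opposite signs is from \cite{BG}. The two Gaussian lemmas of section \ref{s:tools} are known in substance. The first is the Cameron--Martin estimate used in \cite{MV}. The second combines it with Pitt's theorem \cite{Pitt} and the inequality of \cite{Mui}, and our proof of it is a variant of Muirhead's.

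\subsection{An estimate for abstract random functions}

Events are Borel subsets of $C(\Xb)$. An event $A$ is \emph{increasing on} a compact set $U$ if $g\in A$ and $g'\ge g$ on $U$ imply $g'\in A$. A path is \emph{negative} if the function under consideration is negative at all its points.

\begin{theorem}[Blocking long paths]\label{t:rsw}
There is an absolute constant $c_0>0$ with the following property. Let $f$ be a random continuous function on $\Xb$, let $0<\rho\le1/4$, and assume:
\begin{enumerate}
\item the law of $f$ is invariant under $G$ and under $f\mapsto-f$, and $\P(f(o)=0)=0$;
\item $\P(f\in A\cap A')\ge\P(f\in A)\,\P(f\in A')$ for all $A,A'$ that are increasing on $\overline B(o,\rho)$.
\end{enumerate}
Then, for all $x\in\Xb$ and $0<s\le\rho$,
\[
\P\big(\text{no negative path of diameter at least $s$ meets }B(x,s/6000)\big)\ge c_0 .
\]
\end{theorem}

Our proof uses the symmetry $f\mapsto-f$, which every centred Gaussian field has. The abstract results in \cite{KT} and \cite[Theorem 2.8]{BMW} do not assume this symmetry, and we do not claim to reprove them.

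\subsection{Summary of the remaining sections}

Section \ref{s:proof} derives Theorems \ref{t:main} and \ref{t:kos} from Theorem \ref{t:rsw} and the two Gaussian lemmas. These are proved in sections \ref{s:rsw} and \ref{s:pert} respectively. Apart from elementary facts, we use without proof only planar duality \eqref{e:dual} and the Gaussian covariance identity \eqref{e:cov}.

\section{Proof of Theorems \ref{t:kos} and \ref{t:main}: RSW estimates for Gaussian fields}\label{s:proof}

\subsection{Perturbation analysis}\label{s:tools}

Let $f$ be a continuous centred Gaussian field on $\Xb$ with covariance $\kappa$. For a finite sum $h=\sum_ja_j\kappa(x_j,\cdot)$ put $\|h\|^2=\Var\big(\sum_ja_jf(x_j)\big)$, and for compact $U$ put
\[
H(U)=\inf\{\|h\|:h\ge1\text{ on }U\}.
\]

\begin{lemma}[Shifting the level]\label{l:shift}
If $A$ is increasing on $U$ and $H(U)<\infty$, then
\[
|\P(f+\tau\in A)-\P(f\in A)|\le|\tau|H(U)\qquad\text{for all }\tau\in\R .
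\]
\end{lemma}

\begin{lemma}[Correlation of increasing events]\label{l:cov}
Let $A$ be increasing on $U$, let $A'$ be increasing on $V$, and let $H(U),H(V)\le H<\infty$. Write $\Delta=\P(f\in A\cap A')-\P(f\in A)\P(f\in A')$.
\begin{enumerate}
\item If $\kappa\ge0$ on $U\times V$, then $\Delta\ge0$.
\item If $|\kappa|\le\theta$ on $U\times V$, then $\Delta\le3(\theta H^2)^{1/3}$.
\end{enumerate}
\end{lemma}

Until the end of section \ref{s:concl} we assume conditions (1)--(3) of Theorem \ref{t:main}, and write $H_n$ for the function $H$ of the field $f_n$. Call a set \emph{$(c,s)$-bounded} if it can be covered by at most $c$ balls of radius $cs$.

Given a compact $U\subseteq X$, take a maximal $s_n$-separated subset $x_1,\dots,x_N$ of $U$, so that $N=O(s_n^{-2})$. The function $h=4\sum_j\kappa_n(x_j,\cdot)$ has $\|h\|\le4N$. For large $n$, independently of $U$, it satisfies $h\ge4(\frac12-Np_n)\ge1$ on $U$. Hence $H_n(U)\le 4N$, and so
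\begin{equation}\label{e:H}
H_n(U)=O(s_n^{-2}),\qquad\text{and}\qquad H_n(U)=O_c\big((s/s_n)^2\big)\ \text{ if $U$ is $(c,s)$-bounded and $s\ge s_n$.}
\end{equation}

Let $\Ec_U(s)$ be the event that $U$ contains no negative path of diameter at least $s$. It is increasing on $U$.

\begin{proposition}\label{p:block}
For every $c>1$ there is $b>0$ such that, for all large $n$, all $s>0$ and all compact $(c,s)$-bounded $U\subseteq X$,
\[
\P\big(f_n\in\Ec_U(s)\big)\ge b,
\]
provided that $X$ has non-empty interior.
\end{proposition}

\begin{proof}
Fix $\rho\le1/4$ such that $X$ contains a closed ball of radius $\rho$; by symmetry we may centre it at $o$. Let $\tilde f_n=f_n+\sqrt{p_n}Z$, where $Z$ is an independent standard Gaussian variable. Its covariance $\kappa_n+p_n$ is $G$-invariant and non-negative on $X\times X$, and the construction above shows that its function $H$ is finite on compact subsets of $X$. By Lemma \ref{l:cov}(1), $\tilde f_n$ is positively associated on each such subset. In particular Theorem \ref{t:rsw} applies to $\tilde f_n$.

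Cover $U$ by $M=M(c,\rho)$ balls of radius $\min\{s,\rho\}/6000$. For each ball, consider the event that it meets no negative path that lies in $U$ and has diameter at least $s$. These events are increasing on $U$, and for $\tilde f_n$ each has probability at least $c_0$. Their intersection is $\Ec_U(s)$, so $\P(\tilde f_n\in\Ec_U(s))\ge c_0^M$. Applying Lemma \ref{l:shift} conditionally on $Z$, and then \eqref{e:H}, we get
\[
\P\big(f_n\in\Ec_U(s)\big)\ge c_0^M-O\big(\sqrt{p_n}\,s_n^{-2}\big)=c_0^M-o(1).\qedhere
\]
\end{proof}

\subsection{A geometric lemma}

A \emph{lateral path} of a quad $Q$ is a path in $Q$ joining its lateral sides. We use planar duality in its classical form: for a closed set $F\subseteq Q$,
\begin{equation}\label{e:dual}
F\text{ crosses }Q\quad\Longleftrightarrow\quad F\text{ meets every lateral path of }Q .
\end{equation}

\begin{lemma}\label{l:geom}
Let $Q\in\Unif_{X;c}(s)$, and put $\sigma=s/600$ and $c'=600(c+1)$. There are compact $(c',\sigma)$-bounded sets $U,V\subseteq Q$, with $d(U,V)\ge\sigma$, such that every lateral path of $Q$ has a subpath of diameter at least $\sigma$ in $U$, and another in $V$.
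\end{lemma}

If $Q$ is a box, two strips parallel to its lateral sides will do. The proof below is needed only because the boundary of a general quad may pass close to itself.

\begin{proof}
Let $B_i$ be the boxes of Definition \ref{d:unif}, and let $Y$ consist of one lateral side of each. Put $w=s/2$ and $\delta=w/100=3\sigma$. We first check that
\begin{equation}\label{e:wide}
\text{every lateral path $\eta$ of $Q$ meets $Y$ and has diameter at least $w$.}
\end{equation}
The open set $\Xb\setminus\eta$ does not cross $Q$, so it fails to cross some $B_i$. By duality, a connected subset of $\eta\cap B_i$ joins the lateral sides of $B_i$, and so meets the axis of symmetry between them. The lateral sides of an $a\times b$ box are at distance $a/2$ from this axis (on the sphere the minimum is at the corners, since caps smaller than a hemisphere are convex). This gives \eqref{e:wide}.

It now suffices to find a compact $\Gamma\subseteq Q$, contained in the $w$-neighbourhood of $Y$, such that every lateral path meets $\Gamma$ and also has a point at distance at least $\delta$ from $\Gamma$. Indeed, we may then take
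\[
U=\{x\in Q:d(x,\Gamma)\le\sigma\},\qquad V=\{x\in Q:2\sigma\le d(x,\Gamma)\le3\sigma\}.
\]

Let $d_Q(x,y)$ be the infimum of the diameters of paths from $x$ to $y$ in $Q$. This is a metric inducing the usual topology, and $d_Q\ge d$. The lateral sides $\lambda,\lambda'$ satisfy $d_Q(\lambda,\lambda')\ge w$. Consider the closed set
\[
F=\{x\in Q:\ d_Q(x,\lambda\cup\lambda')\ge w/3,\ \ d(x,Y)\le w/2\}.
\]
On any lateral path, take the portion from the last point with $d_Q(\cdot,\lambda)=w/3$ to the next point with $d_Q(\cdot,\lambda')=w/3$. Two paths of diameter less than $w/2$ complete this portion to a lateral path, which must meet $Y$. So the portion meets $F$. By \eqref{e:dual}, $F$ crosses $Q$, and hence some path from $\gamma$ to $\gamma'$ stays within $d_Q$-distance $\delta$ of $F$.

On this path let $u$ be the last point with $d_Q(u,\gamma)\le\delta$, and let $v$ be the first point from $u$ onwards with $d_Q(v,\gamma')\le\delta$. Let $\Gamma$ be the portion from $u$ to $v$, together with paths in $Q$ of diameter less than $2\delta$ from $u$ to $\gamma$ and from $v$ to $\gamma'$. Then $\Gamma$ crosses $Q$, so it meets every lateral path. It lies within $d_Q$-distance $3\delta$ of $F$, so it is contained in the $w$-neighbourhood of $Y$, and $d_Q(\Gamma,\lambda\cup\lambda')\ge30\delta$. Each point $y$ strictly between $u$ and $v$ has $d_Q(y,\partial D)>\delta$, and therefore $d_Q(y,\cdot)=d(y,\cdot)$ on $B(y,\delta)\subseteq Q$.

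Finally, follow any lateral path until $d_Q(\cdot,\Gamma)$ first equals $\delta$. This initial piece has diameter at least $29\delta$. Connected subsets of $B(u,3\delta)\cup B(v,3\delta)$ have diameter at most $12\delta$, so the piece has a point $x$ outside both balls. This point is at distance at least $\delta$ from the two added paths. Since $d_Q(x,\Gamma)\ge\delta$, it also lies in none of the balls $B(y,\delta)$ above. Thus $d(x,\Gamma)\ge\delta$.
\end{proof}

\subsection{Concluding the proof of Theorem \ref{t:main}}\label{s:concl}

We may assume that $X$ has non-empty interior, since otherwise it contains no quad. Fix $c>1$, let $Q\in\Unif_{X;c}(s)$, and take $\sigma,c',U,V$ from Lemma \ref{l:geom}. Let $b$ be the constant of Proposition \ref{p:block} for $c'$, and let $n$ be large.

If $f_n\in\Ec_U(\sigma)$, then no lateral path is negative. By \eqref{e:dual} the set $\{f_n\ge0\}$ crosses $Q$, and hence so does $\{f_n+\tau>0\}$ for every $\tau>0$. Lemma \ref{l:shift} gives
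\[
\P(\{f_n>0\}\text{ crosses }Q)\ge b-\tau H_n(Q).
\]
Letting $\tau\to0$ proves the first assertion.

If both $f_n\in\Ec_U(\sigma)$ and $-f_n\in\Ec_V(\sigma)$, then $f_n$ vanishes somewhere on every lateral path, so $\{f_n=0\}$ crosses $Q$. Apply Lemma \ref{l:cov}(2) to $A=\Ec_U(\sigma)$ and $A'=\{g:-g\notin\Ec_V(\sigma)\}$. For $\sigma\ge s_n$, using \eqref{e:H} and $d(U,V)\ge\sigma$, we obtain
\[
\P(\{f_n=0\}\text{ crosses }Q)\ge\P(f_n\in A\setminus A')\ge b^2-c_1\Big(\sup_{x,y\in X,\ d(x,y)\ge\sigma}\big(d(x,y)/s_n\big)^4|\kappa_n(x,y)|\Big)^{1/3},
\]
where $c_1$ depends only on $c$. By \eqref{e:decay} there is a $C$ such that the right-hand side is at least $b^2/2$ for all large $n$ and all $s>Cs_n$. \qed

\subsection{Proof of Theorem \ref{t:kos}}

We apply Theorem \ref{t:main} to the kernel \eqref{e:kos} with $s_n=n^{-1/2}$. Condition (1) is clear. Condition (2) holds because $\cos^nt\ge(1-\frac1{2n})^n\ge\frac12$ for $0\le t\le s_n$. Distances between points of $X$ are at most some $t_0<\pi$, and there is $\alpha>0$ with $|\cos t|\le e^{-\alpha t^2}$ on $[0,t_0]$. Hence
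\[
|\kappa_n(x,y)|\le\exp\big(-\alpha(d(x,y)/s_n)^2\big),\qquad x,y\in X,
\]
which gives \eqref{e:decay}. Since $\kappa_n(x,y)<0$ only if $d(x,y)>\pi/2$, it also gives $p_n\le e^{-\alpha\pi^2n/4}$, and so condition (3). \qed

\section{Proof of Theorem \ref{t:rsw}: blocking long paths}\label{s:rsw}

Fix $s\le\rho$ and put $R=s/110$. For $0<t\le R$, let $\Bc(x,t)$ be the event that no negative path joins $B(x,t)$ to $\partial B(x,50t)$. Its probability $\beta(t)$ does not depend on $x$. Call $t\in(0,R]$ \emph{good} if
\[
\beta(t)\ge\varepsilon:=2^{-6424}.
\]

For $r>0$ and $x\ne y$, the \emph{link} $\Lc^\pm_r(x,y)$ is the event that there is a path from $x$ to $y$ in $B(x,2d(x,y))$ on which $\pm f>0$, except possibly inside the two \emph{holes} $B(x,r)$ and $B(y,r)$. The event $\Lc_r^+(x,y)$ is increasing, the event $\Lc_r^-(x,y)$ is decreasing, and they have the same probability. Call $t>0$ \emph{$r$-linked} if this probability is at least $1/2$ for some pair $x,y$ at distance $t$.

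\subsection{Rings of links}

\begin{lemma}\label{l:poly}
Let $0<d(x,y)=t\le R$ and $m\in\{3,32\}$. There is a closed polygon $z_0,z_1,\dots,z_{8m}=z_0$, winding once around $o$, such that $mt\le d(o,z_j)\le\frac32mt$ and each pair $(z_j,z_{j+1})$ is an image of $(x,y)$ under $G$.
\end{lemma}

\begin{proof}
On the torus let $v=y-x$, and let $v^\perp$ be its rotation by $\pi/2$. Walk around the square with corners $o\pm mv\pm mv^\perp$ in steps $\pm v$ and $\pm v^\perp$.

On the sphere, the regular $8m$-gon with centre $o$ and circumradius $u$ has side-length $\ell$ given by $\sin(\ell/2)=\sin u\,\sin(\pi/8m)$. For $u=mt$ we have $\ell\le2\pi u/8m<t$. For $u=\frac32mt$, both $u$ and $\pi/8m$ are less than $1/5$, so $\ell\ge0.98\cdot2\pi u/8m>t$. Some intermediate radius gives $\ell=t$, and $G$ is transitive on pairs at distance $t$.
\end{proof}

A ring of positive links can be passed by a negative path only through one of its holes. A negative path that passes two such rings therefore forms a link itself, and a longer one. The next lemma makes this precise.

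\begin{lemma}\label{l:key}
Let $0<\frac32r\le t\le R$, and suppose that $t$ is $r$-linked. Then:
\begin{enumerate}
\item $\beta(t)\ge(\beta(r)/2)^{24}$;
\item either $t$ is good, or some $t'\in[2t,53t]$ is $r$-linked.
\end{enumerate}
\end{lemma}

\begin{proof}
All the events that we intersect are increasing on $\overline B(o,110t)\subseteq\overline B(o,\rho)$. The probability of an intersection is therefore at least the product of the probabilities. By an \emph{arm} we mean a negative path in $\overline B(o,50t)$ from $B(o,t)$ to $\partial B(o,50t)$, so that $\Bc(o,t)$ is the event that there is no arm.

Apply Lemma \ref{l:poly} to a pair witnessing that $t$ is $r$-linked. For $m\in\{3,32\}$ let $P_m$ be the vertex set of the polygon, and let $\Rc_m=\bigcap_j\Lc^+_r(z_j,z_{j+1})$. Then $\P(\Rc_m)\ge2^{-8m}$. On $\Rc_m$ the paths of the $8m$ links concatenate to a loop. The $j$th path and the $j$th side of the polygon both lie in the disc $B(z_j,2t)$, which is contained in the annulus $\{t<d(o,\cdot)<50t\}$. So the loop is homotopic to the polygon in this annulus, and every arm meets it. Since $f>0$ on the loop outside the holes,
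\begin{equation}\label{e:hole}
\text{on $\Rc_m$, every arm meets $B(z,r)$ for some $z\in P_m$.}
\end{equation}

(1) An arm ends at distance at least $45t>50r$ from each $z\in P_3$. So on $\Bc(z,r)$ no arm meets $B(z,r)$, and \eqref{e:hole} gives
\[
\Rc_3\cap\bigcap_{z\in P_3}\Bc(z,r)\ \subseteq\ \Bc(o,t).
\]
The left-hand side has probability at least $2^{-24}\beta(r)^{24}$.

(2) Let $z\in P_3$ and $z'\in P_{32}$, so that $27.5\,t\le d(z,z')\le52.5\,t$. Suppose that an arm meets both $B(z,r)$ and $B(z',r)$. Its portion between these holes, extended by a segment in each hole, joins $z$ to $z'$ inside
\[
\overline B(o,50t)\subseteq B(z,55t)\subseteq B(z,2d(z,z')).
\]
Thus $\Lc_r^-(z,z')$ occurs. By \eqref{e:hole},
\[
\Rc_3\cap\Rc_{32}\cap\bigcap_{z\in P_3,\ z'\in P_{32}}\Lc^-_r(z,z')^c\ \subseteq\ \Bc(o,t).
\]
If no $t'\in[2t,53t]$ is $r$-linked, then each of the $24\cdot256$ complements has probability greater than $1/2$. In that case $\beta(t)\ge2^{-24-256-24\cdot256}=\varepsilon$.
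\end{proof}

\subsection{Concluding the proof of Theorem \ref{t:rsw}}

Put $c_0=(\varepsilon/2)^{24}$. It suffices to find $t\in[R/53,R]$ with $\beta(t)\ge c_0$. Indeed, such a $t$ satisfies $t\ge s/6000$ and $100t<s$, so a path of diameter at least $s$ that meets $B(x,s/6000)$ joins $B(x,t)$ to $\partial B(x,50t)$.

Good scales exist, because $\beta(r)\ge\P(f>0\text{ on }B(o,r))\to1/2$ as $r\to0$. Choose a good $r$ greater than two thirds of the supremum of the good scales. If $\frac32r>R$, take $t=r$.

Otherwise, consider the interval $I=[\frac32r,R]$, which contains no good scale. Its left endpoint is $r$-linked, since a segment of length $\frac32r$ is covered by the two holes. Choose an $r$-linked $t\in I$ greater than half the supremum of the $r$-linked elements of $I$. By Lemma \ref{l:key}(1), $\beta(t)\ge c_0$. Since $t$ is not good, Lemma \ref{l:key}(2) gives an $r$-linked $t'\in[2t,53t]$. The choice of $t$ forces $t'>R$, and hence $t>R/53$. \qed

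\section{Perturbation analysis}\label{s:pert}

We may assume that the sets and events in the two lemmas are non-empty.

\subsection{Proof of Lemma \ref{l:shift}}

Let $h=\sum_ja_j\kappa(x_j,\cdot)\ge1$ on $U$. Since $A$ is increasing on $U$, the probability $\P(f+\tau\in A)$ lies between $\P(f\in A)$ and $\P(f+\tau h\in A)$. The variable $\xi=\sum_ja_jf(x_j)/\|h\|$ is standard Gaussian and independent of the field $f-\xi h/\|h\|$. Adding $\tau h$ to $f$ thus amounts to adding $\tau\|h\|$ to $\xi$, which changes the probability of any event by at most $|\tau|\,\|h\|$. Now take the infimum over $h$. \qed

\subsection{Proof of Lemma \ref{l:cov}}

Let $\xi$ be a centred Gaussian vector with covariance matrix $\Sigma$, and let $\hat\xi$ be an independent copy. For smooth functions $\Phi,\Psi$ with bounded derivatives, the classical covariance identity (see \cite[Section 2.1]{AT} or \cite[Section 2.1]{Mui}) states that
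\begin{equation}\label{e:cov}
\Cov\big(\Phi(\xi),\Psi(\xi)\big)=\int_0^1\sum_{i,j}\Sigma_{ij}\,\E\Big[\partial_i\Phi(\xi)\,\partial_j\Psi\big(u\xi+\sqrt{1-u^2}\,\hat\xi\big)\Big]\,du .
\end{equation}

Fix $\tau>0$, put
\[
F(g)=\max\Big\{0,\ 1-\tau^{-1}\inf_{g'\in A}\sup_U|g-g'|\Big\},
\]
and define $F'$ in the same way from $A'$ and $V$. The function $F$ depends only on $g|_U$, is non-decreasing, and is $\tau^{-1}$-Lipschitz for the supremum norm. Also $\one\{g\in A\}\le F(g)\le\one\{g+\tau\in A\}$. By Lemma \ref{l:shift}, replacing $\one_A,\one_{A'}$ by $F,F'$ increases both the expectation of the product and the product of the expectations by amounts in $[0,2\tau H]$. Therefore
\begin{equation}\label{e:approx}
\big|\Delta-\Cov(F(f),F'(f))\big|\le2\tau H .
\end{equation}

Take a finite continuous partition of unity $(\psi_i)$ on $U$, with $\psi_i$ supported in a small ball around a point $x_i\in U$, and put $\Phi(\xi)=F(\sum_i\xi_i\psi_i)$. Define $\Psi$ likewise from $F'$ and points $y_j\in V$, as a function of a separate block of coordinates. After mollification, $\Phi$ and $\Psi$ each have non-negative partial derivatives whose sum is at most $1/\tau$. Apply \eqref{e:cov} to $\xi=((f(x_i))_i,(f(y_j))_j)$. Only the entries $\kappa(x_i,y_j)$ contribute, so the covariance is non-negative in case (1) and at most $\theta/\tau^2$ in case (2).

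Now remove the mollification and shrink the balls. Since $f$ is continuous, bounded convergence gives the same bounds for $\Cov(F(f),F'(f))$. By \eqref{e:approx}, in case (1) we have $\Delta\ge-2\tau H$, and we let $\tau\to0$. In case (2) we have $\Delta\le2\tau H+\theta/\tau^2$, and we take $\tau=(\theta/H)^{1/3}$, or let $\tau\to0$ if $\theta=0$. \qed

\end{document}
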